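# Beyond superdense coding: unbounded quantum gains for computing a sum over an erasure channel

Claude

*Autonomous unpublished manuscript*

## Abstract

The known capacity theorems for computing a sum over a quantum multiple access channel exceed the classical capacity by at most the superdense coding factor 2, and they are attained by stabilizer codes. We show that neither feature survives in general once servers can be erased.

First, we give a summation problem with $S$ servers, checksummed storage and a single erasure, in which entanglement among the servers multiplies the capacity by $S^{1-o(1)}$. The comparison is with all quantum codes whose entanglement is confined to groups of $S^{1-o(1)}$ servers, even if each group shares unlimited entanglement with the receiver.

Second, in Yao and Jafar's model with purely replicated storage, quantum codes beat all classical codes and all $N$-sum box codes by a polynomial factor. The proof also gives a polynomial quantum advantage in the asymptotic rate of index coding.

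Our codes have zero error. Our converses allow vanishing error and arbitrary block length.

## 1. Introduction

### 1.1 The model

We use the model of Yao and Jafar [1]. There are independent data streams over a finite field $\mathbb F_d$, and a code processes $L$ symbols of each. Each of $S$ servers stores some linear combinations of the streams. When each server simply stores a subset of the streams, the problem is the **$\Sigma$-QEMAC** of [1].

The parties start with a finite-dimensional quantum state that is independent of the data. Server $s$ applies to its share a channel that depends on what it stores, and transmits a system of dimension $\delta_s$. The transmissions of some servers are then erased. The erased set belongs to a prescribed family and is known only to the receiver, who must output the sum $F\in\mathbb F_d^L$ of all the streams.

The *cost* of a code is $L^{-1}\sum_s\log_d\delta_s$. For a class of codes, let $\Gamma$ be the infimum of the limiting cost as $L\to\infty$. The capacity is $1/\Gamma$. All our upper bounds on $\Gamma$ use zero-error codes, as required in [1]. All our lower bounds assume only that, for each erasure pattern, the error on uniform data tends to zero.

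We compare five classes.

- $\Gamma_{\rm cl}$: classical codes with shared randomness.
- $\Gamma_{\rm un}$: quantum codes with no shared entanglement.
- $\Gamma_{\rm ent}$: quantum codes with arbitrary entanglement among the servers and none with the receiver.
- $\Gamma_g$: codes of *entanglement depth* at most $g$. The initial state is a mixture, with a label known to everyone, of states $\bigotimes_C\omega_C$. Here the *clusters* $C$ partition the servers into sets of size at most $g$, and $\omega_C$ is any joint state of $C$ and a system held by the receiver. Depth 1 already includes classical codes, unentangled quantum codes and superdense coding.
- $\Gamma_{\rm Pauli}$: each server applies a Pauli operator, chosen as any function of its data, to its share of any fixed state, and transmits that share. This includes the $N$-sum box codes [3] and all the codes of [1].

A Pauli operator in dimension $\delta$ is specified by one of $\delta^2$ labels. The servers can send the labels and let the receiver simulate the code. Hence

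$$\Gamma_{\rm Pauli}\ge \tfrac12\Gamma_{\rm cl}.\tag{1}$$

### 1.2 Previous results

The aim stated in [1] is to quantify multiparty entanglement by the gain in communication efficiency that it enables. For replicated storage, Yao and Jafar found the capacity without erasures [2], and with erasures in the symmetric case [1]. In both cases Pauli codes are optimal, so the gain is at most 2. They left the asymmetric $\Sigma$-QEMAC open. Later work on vector linear computation [4, 5], dense network coding [6] and storage updates [7] also obtains rate gains of at most 2.

Large gains are known in other settings:

- single-instance communication complexity, where entanglement can be exponentially stronger than quantum communication [8, 9];
- source coding in which the classical code must have exactly zero error [10];
- noisy multiple access channels with causal state information [11].

To my knowledge, no gain above 2 was known for the capacity of computing a linear function over noiseless links, with or without server erasures.

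### 1.3 New results

**Theorem 1 (one erasure).** Let $q$ be a power of the characteristic of $\mathbb F_d$, let $p$ be a prime different from that characteristic, and let $2\le m<pq$. Put

$$S=2^m,\qquad a=\sum_{j<p}\binom mj,\qquad b=\sum_{j<q}\binom mj .$$

There is an explicit summation problem with $S$ servers, any one of which may be erased, such that

$$\Gamma_{\rm ent}\le (a+1)S,\qquad\qquad \Gamma_g\ge \frac{S^2}{8b}\quad\text{for all } 1\le g\le \frac S{8b}.$$

Consequently, for every fixed $d$:

1. Entanglement among the servers can multiply the capacity by $S^{1-o(1)}$.
2. For each $\varepsilon>0$ and infinitely many $S$, entangled servers need only $(\log S)^{O_\varepsilon(1)}$ qudits each per computed symbol. Every code of depth at most $S^{1-\varepsilon}$ needs at least $S^{1-\varepsilon}$ qudits per server on average.

In this problem each stream is stored at one server and backed up inside a checksum at another. Each server stores at most $S$ symbols per computed symbol. So, up to a factor $S^{\varepsilon}$, a code without large-scale entanglement must download everything that is stored.

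The next theorem needs no checksums.

**Theorem 2 (the asymmetric $\Sigma$-QEMAC).** Over every field $\mathbb F_d$ there are $\Sigma$-QEMAC instances with arbitrarily many servers $S$ for which

$$\Gamma_{\rm cl}\ge S^{\eta}\,\Gamma_{\rm un}\qquad\text{and}\qquad \Gamma_{\rm Pauli}\ge\tfrac12S^{\eta}\,\Gamma_{\rm un},\qquad \eta=10^{-5}.$$

Thus the codes that are optimal in [1, 2] do not approximate the asymmetric capacity within any constant factor. Also, in contrast with the erasure-free case, unentangled qudits are worth unboundedly more than classical symbols.

Theorem 2 rests on a result about index coding. An *instance* $G$ consists of a finite set $V$ and sets $I_t\subseteq V\setminus\{t\}$ for $t\in V$. A sender holds messages $w_k\in\mathbb F_d^L$, $k\in V$, and makes one transmission. A receiver of type $t$ knows $w_k$ for $k\notin I_t\cup\{t\}$ and wants $w_t$. The sender does not know $t$. The optimal classical cost is the usual broadcast rate. In the quantum version, the transmission is a quantum state delivered to a receiver of any one type.

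**Theorem 3 (index coding).** There are instances with arbitrarily large $|V|$ whose classical cost is at least $|V|^{3\eta}$ times their quantum cost. The quantum codes use no shared entanglement.

### 1.4 Sources of the ideas

Encoding data in the phases of a shared state goes back to [12]. Theorem 1 uses the two-characteristic polynomial method of Frankl and Wilson, as developed by Alon and by Lubetzky and Stav [13]. Its converse is a random access argument in the spirit of [14].

Theorem 3 uses Kaced's discovery that information inequalities are not closed under polymatroid duality [15], and the lexicographic amplification of Blasiak, Kleinberg and Lubetzky [17]. Violations of classical entropy inequalities by quantum states were recently reported in [18]. We claim no novelty for such violations, only for the separations in rate.

Apart from textbook facts, the only result we use without proof is inequality (3) below.

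## 2. Masks

All our codes come from one classical object.

**Definition.** An *$A$-ary mask* for an instance $G$ is a random vector $\chi\in[A]^V$ such that each $\chi_t$ is uniform and independent of $\chi_{I_t}$. We say that $G$ has *mask rate at most $\rho$* if, as $A\to\infty$, it has $A$-ary masks with support size at most $A^{\rho+o(1)}$.

When $A=d^L$ we identify $[A]$ with $\mathbb F_d^L$. Fix a nontrivial additive character $\psi$ of $\mathbb F_d$ and write $[u,x]=\psi(u\cdot x)$. If $u$ is uniform and $x\ne0$, then $\mathbb E[u,x]=0$.

**Lemma 4.** If $G$ has mask rate at most $\rho$, then it has zero-error quantum index codes of cost $\rho+o(1)$.

*Proof.* Let $\mu$ be the law of a $d^L$-ary mask. Send

$$|\phi_w\rangle=\sum_{\chi\in\operatorname{supp}\mu}\sqrt{\mu(\chi)}\prod_k[\chi_k,w_k]\;|\chi\rangle ,$$

which lies in a space of dimension $|\operatorname{supp}\mu|$. Suppose $w$ and $w'$ agree outside $I_t\cup\{t\}$ and differ at $t$. Then

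$$\langle\phi_w|\phi_{w'}\rangle=\mathbb E[\chi_t,w'_t-w_t]\cdot\mathbb E\prod_{k\in I_t}[\chi_k,w'_k-w_k]=0.$$

So, given the side information, different values of $w_t$ correspond to orthogonal subspaces. ∎

To keep the error exactly zero we use two elementary facts.

**Lemma 5.**

(a) Every distribution with at most $n$ atoms is the image of the uniform distribution on $[n]$ under a channel with at most two possible outputs per input.

(b) Two distributions with $n$ and $n'$ atoms have a coupling with at most $n+n'$ atoms.

*Proof.* (a) This is Walker's alias method [19]. Pad to $n$ outcomes, whose masses then average $1/n$. Take one outcome of mass at most $1/n$ and another of mass at least $1/n$. Use one input to supply all the mass of the first, and give the rest of that input's probability to the second. The remaining $n-1$ masses still average $1/n$, so we can repeat.

(b) Represent both distributions as partitions of $[0,1]$ into intervals, and take the common refinement. ∎

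## 3. Proof of Theorem 1

### 3.1 The problem

The servers are the points of $\{0,1\}^m$. Write $\operatorname{dist}$ for Hamming distance, and let

$$I_s=\{k:\ p\nmid \operatorname{dist}(s,k)\}.$$

There is a stream $x_{s,k}$ for each $s$ and each $k\in I_s$. Server $s$ stores its outgoing streams $(x_{s,k})_{k\in I_s}$ and the checksum of its incoming streams,

$$y_s=\sum_{s'\in I_s}x_{s',s}.$$

The receiver wants $F=\sum_{s,k}x_{s,k}=\sum_sy_s$. Any one server may be erased. The problem is feasible, because the streams that make up a lost checksum are held by other servers.

For $B\subseteq[m]$ and $t\in\{0,1\}^m$, write $t^B=\prod_{i\in B}t_i\in\{0,1\}$.

**Lemma 6.** Let $n$ be a power of a prime $\pi$. There are integers $v^{(n)}_{B,k}$ such that, for all $t,k\in\{0,1\}^m$,

$$\sum_{|B|<n}t^B\,v^{(n)}_{B,k}\equiv \mathbf 1[\,n\mid\operatorname{dist}(t,k)\,]\pmod\pi .$$

*Proof.* Fix $k$ and let $D=\operatorname{dist}(t,k)$. The number $\binom Dj$ is the $j$th elementary symmetric polynomial in the bits $t_i\oplus k_i$, each of which equals $t_i$ or $1-t_i$. Hence $\sum_{j<n}(-1)^j\binom Dj$ is an integer multilinear polynomial in $t$ of degree less than $n$.

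Since $(1+x)^n\equiv1+x^n \pmod \pi$, its value modulo $\pi$ depends only on $D\bmod n$. For $0\le D<n$ the value is $(1-1)^D=\mathbf 1[D=0]$. ∎

### 3.2 The entangled code

**A mask of rate at most $a$.** Given $A$, take a field $E$ of characteristic $p$ with $A\le|E|\le pA$. Choose $(R_B)_{|B|<p}$ uniformly in $E^a$, and put

$$\theta_k=\sum_BR_B\,v^{(p)}_{B,k}.$$

Fix $t$ and $\lambda\in E$. The translation $R_B\mapsto R_B+\lambda t^B$ preserves the law of $R$. By Lemma 6 it adds $\lambda$ to $\theta_t$ and fixes $\theta_{I_t}$. So $\theta_t$ is uniform and independent of $\theta_{I_t}$.

Pass each $\theta_k$ independently through a channel from Lemma 5(a) whose output $\chi_k$ is uniform on $[A]$. Then $\chi$ is a mask for the sets $I_s$. Its law $\mu$ has at most $2^S(pA)^a$ atoms.

**The shared state.** Take $A=d^L$, and let $\sigma\in\mathbb F_d^L$ be uniform and independent of $\chi$. Define the share

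$$u_s=(\sigma-\chi_s,\ \chi_{I_s}).$$

The shares have two properties.

- Each single share $u_t$ is independent of $\sigma$, by the mask property.
- Any $S-1$ shares determine $(\sigma,\chi)$. Indeed, $\chi_k$ appears in the shares of all $m\ge2$ neighbours of $k$ in the cube. Once $\chi$ is known, any share gives $\sigma$.

The servers start in the state

$$\sum_{\sigma,\chi}\sqrt{\mu(\chi)/A}\ \bigotimes_s|u_s\rangle .$$

Each server's system has one basis vector for each possible value of its share. So $\delta_s\le A\cdot2^S(pA)^a$, and the limiting cost per server is at most $a+1$.

**Encoding.** Server $s$ multiplies $|u_s\rangle$ by the phase

$$[\sigma-\chi_s,\ y_s]\prod_{k\in I_s}[\chi_k,\ x_{s,k}]$$

and transmits its system. In the product over all servers, the factors involving $\chi_k$ cancel, by the definition of $y_k$. The total phase is therefore $[\sigma,F]$.

**Decoding.** If server $t$ is erased, the received state is $\sum_u|\Psi_{F,u}\rangle\langle\Psi_{F,u}|$, where

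$$|\Psi_{F,u}\rangle=\sum_{\sigma,\chi:\ u_t=u}\sqrt{\mu(\chi)/A}\;[\sigma,F]\bigotimes_{s\ne t}|u_s\rangle .$$

By the second property of the shares, vectors with different $u$ have disjoint supports. By both properties, for $F\ne F'$,

$$\langle\Psi_{F,u}|\Psi_{F',u}\rangle=\Pr[u_t=u]\cdot\mathbb E[\sigma,F'-F]=0 .$$

So different sums give states with orthogonal supports, and the receiver decodes without error. Hence $\Gamma_{\rm ent}\le(a+1)S$.

### 3.3 The converse

The idea is that the transmission of one cluster can be replaced by its transmission on another input without disturbing the other clusters. We use this to extract any one of $S$ independent messages from the transmissions of only $2b$ servers.

Take a code of depth at most $g\le S/(8b)$ with error at most $\epsilon$ for each erasure. Fix a component of the initial mixture for which the errors $\epsilon_t$, with server $t$ erased, satisfy $\sum_t\epsilon_t\le S\epsilon$. Put $\Lambda=\sum_s\log_d\delta_s$. Entropies in this subsection are in base $d$.

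**Step 1: choose cheap pairs in separate clusters.** Split the servers into $S/2$ pairs, each consisting of two points that differ only in the first coordinate. The *weight* of a pair is the sum of its two values $\log_d\delta_s$. At least $S/4$ pairs have weight at most $4\Lambda/S$.

Choose such pairs greedily. After each choice, discard all pairs that meet one of the chosen pair's clusters. This removes at most $2g$ pairs, including the chosen one. Since $2gb\le S/4$, we obtain $b$ pairs $e_B$, indexed by the sets $B\subseteq[m]$ with $|B|<q$, such that no cluster meets two of them.

The distances from any point $k$ to the two members of $e_B$ differ by one. So we can fix $h(B,k)\in e_B$ with $k\in I_{h(B,k)}$.

**Step 2: construct special inputs.** Let $z=(z_k)_{k\in\{0,1\}^m}$ with $z_k\in\mathbb F_d^L$. For each $t$, define data $\xi(t,z)$ as follows, starting with all streams equal to zero.

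- For all $B$ and $k$, add $t^Bv^{(q)}_{B,k}z_k$ to the stream $x_{h(B,k),k}$.
- For each $k\ne t$ with $q\mid\operatorname{dist}(t,k)$, subtract $z_k$ from the stream $x_{t,k}$.

The streams in the second item exist, because a positive distance smaller than $pq$ cannot be divisible by both $p$ and $q$.

By Lemma 6, the checksums of $\xi(t,z)$ are $y_t=z_t$ and $y_k=0$ for $k\ne t$. In particular, $F(\xi(t,z))=z_t$. Moreover, every server $s\ne t$ stores

$$\begin{cases}t^B\,\zeta_s(z)&\text{if }s\in e_B,\\ 0&\text{if $s$ is in no chosen pair,}\end{cases}\tag{2}$$

where $\zeta_s(z)$ does not depend on $t$.

**Step 3: build a random access code.** Let $z$ be uniform. Let $U$ be independent uniform data, and let $U_s$ be what server $s$ stores when the data is $U$.

Prepare $\omega_C$ for every cluster $C$ that meets a chosen pair. For each server $s$ in a chosen pair, apply its encoder with input $U_s+\zeta_s(z)$. Call the $2b$ output systems $Q$. Call the remaining prepared systems $R$. They consist of unencoded server systems and receiver systems. This preparation does not depend on $t$.

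Given $(Q,R,U)$ and any $t$, do the following.

1. Keep the prepared clusters that meet a pair $e_B$ with $t^B=1$.
2. Prepare all other clusters afresh.
3. For every server $s$ not yet encoded, apply its encoder with input $U_s$.
4. Discard the output of server $t$.

By (2), every server other than $t$ has now been run on its input under the data $U+\xi(t,z)$. The input of server $t$ does not affect the reduced state of the others. So we hold exactly the state received on the data $U+\xi(t,z)$ when $t$ is erased.

That data is uniform. Running the decoder and subtracting $F(U)$ therefore gives $z_t$ with error probability $\epsilon_t$.

**Step 4: count information.** Fano's inequality and data processing give

$$I(z_t;QRU)\ge(1-\epsilon_t)L-1.$$

The $z_t$ are independent, so the chain rule and strong subadditivity give

$$I(z;QRU)\ge\sum_tI(z_t;QRU)\ge S\big((1-\epsilon)L-1\big).$$

By no-signalling, $(R,U)$ is independent of $z$. Hence

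$$I(z;QRU)=I(z;Q\mid RU)\le2\log_d\dim Q\le 8b\Lambda/S .$$

Letting $L\to\infty$ and $\epsilon\to0$ yields $\Gamma_g\ge S^2/(8b)$.

### 3.4 Parameters

For consequence 1, take $p,q=\Theta(\sqrt m)$ with $pq>m$. Then $a,b\le2^{O(\sqrt m\log m)}=S^{o(1)}$.

For consequence 2, let $h_2$ be the binary entropy function. Fix an admissible prime $p\ge3$ with $h_2(1/p)<\varepsilon$. Take $m=pq-1$ and let $q\to\infty$. Then $a\le(m+1)^{p-1}$ and $b\le S^{h_2(1/p)}$, so eventually $8b\le S^\varepsilon$. ∎

## 4. Proof of Theorem 3

Classical index codes obey the polymatroid duals of entropy inequalities. Masks are ordinary random vectors, and need not obey them. We turn one violation into a gap in rate and then amplify it.

### 4.1 An inequality for classical codes

Makarychev, Makarychev, Romashchenko and Vereshchagin [16] proved that any five finite random variables, denoted here by their indices, satisfy

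$$I(1;2)\le I(1;2|3)+I(1;2|4)+I(3;4)+I(1;2|5)+I(1;5|2)+I(2;5|1).\tag{3}$$

By averaging, (3) remains true when every term is conditioned on one further random variable.

For a set function $f$, put $(i;j|J)=f(iJ)+f(jJ)-f(ijJ)-f(J)$. The dual of (3) is

$$(1;2|345)\le(1;2|45)+(1;2|35)+(3;4|125)+(1;2|34)+(1;5|34)+(2;5|34).\tag{4}$$

After expansion, (4) reads

$$\sum_{N\in\mathcal N}f(N)\le\sum_{P\in\mathcal P}f(P),\tag{5}$$

where the following two lists have 11 entries each, counted with multiplicity:

$$\mathcal N=(45,\ 35,\ 125,\ 1234,\ 1345^{\times2},\ 2345^{\times2},\ 34^{\times3}),$$

$$\mathcal P=(145,\ 245,\ 135,\ 235,\ 134^{\times2},\ 234^{\times2},\ 345^{\times3}).$$

For sets $V_1,\dots,V_5$ and $J\subseteq[5]$, write $V_J=\bigcup_{i\in J}V_i$.

**Lemma 7.** Let $X$ be a function of independent random variables $(W_k)_{k\in V}$, and put $f(J)=H(X\mid W_{V\setminus J})$. For pairwise disjoint $O,V_1,\dots,V_5\subseteq V$, the function $J\mapsto f(O\cup V_J)$ satisfies (5).

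*Proof.* Let $B,B',Z$ be disjoint, and let $R$ be the complement of their union. By independence of the $W_k$,

$$f(BZ)+f(B'Z)-f(BB'Z)-f(Z)=I(W_B;W_{B'}\mid X,W_R).$$

So (4) is exactly (3) for $W_{V_1},\dots,W_{V_5}$, conditioned on $X$ and on the messages outside $O\cup V_{[5]}$. ∎

### 4.2 A distribution that violates (5)

Let $Y_1,Y_2,Y_5$ be bits, accompanied by two flag bits.

- Each triple of odd parity has probability $2/24$, with both flags off.
- Each triple of even parity has probability $1/24$ with each of the four flag settings.

Let $Y_3$ equal the triple $(Y_1,Y_2,Y_5)$ if the first flag is on, and a blank symbol otherwise. Define $Y_4$ in the same way from the second flag. Write $H(J)$ for the entropy of $Y_J$ in bits, and $H=H([5])\le\log_220$.

All terms on the right of (4) vanish for this entropy function:

- If $Y_3$ or $Y_4$ is not blank, it determines the triple.
- Given that $Y_3$ is blank, the triple is uniform. The same holds for $Y_4$.
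- Given the triple, the flags are independent.
- Given that both are blank, odd triples are twice as likely as even ones. The three bits are then pairwise independent.

Both are blank with probability $1/2$, so the left side of (4) equals $\gamma=\frac12\big(1-h_2(1/3)\big)>0.04$. Therefore

$$\sum_{N\in\mathcal N}H(N)+\sum_{P\in\mathcal P}\big(H-H(P)\big)=11H+\gamma.\tag{6}$$

### 4.3 The base instance

Put $M=10^4$ and $\rho=MH$. The instance $G$ has one ordered chain of messages for each of the 14 distinct sets in $\mathcal N$ and $\mathcal P$.

**The chain $C_N$, for $N\in\mathcal N$.** Go through the elements $i\in N$ in increasing order, and let $N'$ be the set of earlier elements. Append a group of $\max\{0,\lfloor MH(i|N')\rfloor-2\}$ new messages, and give them *type* $i$. For $k\in C_N$, let $I_k$ be the set of its predecessors in the chain.

Let $V_i$ be the set of all messages of type $i$.

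**The chain $C_P$, for $P\in\mathcal P$.** Create $\lfloor M(H-H(P))\rfloor$ new messages with no type. For $k\in C_P$, let $I_k$ consist of $V_P$ and the predecessors of $k$ in the chain.

Number the messages $1,\dots,n$, so that $n\le14\rho$. Define

$$\beta=\frac1{11}\Big(\sum_{N\in\mathcal N}|C_N|+\sum_{P\in\mathcal P}|C_P|\Big).$$

We have $|C_N|\ge MH(N)-12$ and $|C_P|\ge M(H-H(P))-1$. So (6) gives

$$\beta\ge\rho+M\gamma/11-13\ge\rho+23.$$

Since $2\le\rho\le43220$ and $n\le14\rho$, it follows that

$$\beta/\rho\ge n^{3\eta}.\tag{7}$$

**Lemma 8.** Let $f$ be a monotone function on the subsets of $[n]$ such that $J\mapsto f(V_J)$ satisfies (5). Suppose $f(I_k\cup\{k\})-f(I_k)\ge\tau$ for all $k$. Then $f([n])-f(\emptyset)\ge\beta\tau$.

*Proof.* Summing along the chains and using monotonicity gives

$$f(V_N)\ge f(\emptyset)+\tau|C_N|,\qquad f(V_P)\le f([n])-\tau|C_P|.$$

Substitute these bounds into (5). ∎

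**Lemma 9.** $G$ has mask rate at most $\rho$.

*Proof.* Let $A\to\infty$, and let $\nu$ be the least multiple of 24 with $\nu\ge M\log_2A$. Consider the sequences of $\nu$ outcomes of $Y$ whose empirical distribution is exactly the law of $Y$. Let $(X_1,\dots,X_5)$ be uniform on these sequences. By symmetry and Stirling's formula, each $X_J$ is uniform on a set of size $A^{MH(J)+o(1)}$.

*Typed messages.* Consider the group belonging to $i\in N$, with earlier elements $N'$. We generate its mask values $\xi_1,\xi_2,\dots$ from $X_{N'\cup\{i\}}$ and fresh randomness, so that:

- (i) $\xi_j$ is uniform on $[A]$ and independent of $Z=(X_{N'},\xi_1,\dots,\xi_{j-1})$;
- (ii) $\xi_j\in\{h(X_i),h'(X_i)\}$ for two fixed functions $h,h'$, which depend on the message.

Suppose $\xi_1,\dots,\xi_{j-1}$ have been constructed. By (i), and because $j-1\le MH(i|N')-3$,

$$\Pr[X_i=x\mid Z=z]\le A^{j-1}A^{-MH(i|N')+o(1)}\le A^{-3+o(1)}.$$

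Choose $h,h'$ as independent uniformly random functions into $[A]$. For fixed $z,\alpha,\alpha'$, the quantity

$$\Pr[h(X_i)=\alpha,\ h'(X_i)=\alpha'\mid Z=z]$$

is a sum of independent terms, each at most $A^{-3+o(1)}$, with total mean $A^{-2}$. By Chernoff's bound it lies in $[\frac23A^{-2},\frac43A^{-2}]$ except with probability $2\exp(-A^{1-o(1)})$. There are only $A^{O(1)}$ triples $(z,\alpha,\alpha')$. So for large $A$ we can fix $h,h'$ for which all these estimates hold.

Now condition on $Z=z$. First choose between $h(X_i)$ and $h'(X_i)$ with a fair coin. The result equals $\alpha$ with probability $(1+e_\alpha)/A$, where $|e_\alpha|\le\frac13$ and $\sum_\alpha e_\alpha=0$.

For $\alpha\ne\alpha'$, the event that the two candidates are $\alpha$ and $\alpha'$, and that $\alpha$ is chosen, has probability at least $\frac23A^{-2}$. Whenever $e_\alpha>e_{\alpha'}$, switch the choice to $\alpha'$ on a part of this event of probability $(e_\alpha-e_{\alpha'})A^{-2}$. The probability of $\alpha$ changes by

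$$-\sum_{\alpha'}(e_\alpha-e_{\alpha'})A^{-2}=-e_\alpha/A,$$

and becomes exactly $1/A$. This proves (i) and (ii).

The earlier groups of $C_N$ are generated from $X_{N'}$ and independent randomness. So (i) gives the mask condition for every typed message. By (ii), for every $J\subseteq[5]$, the vector $\chi_{V_J}$ takes at most $2^nA^{MH(J)+o(1)}$ values.

*Untyped messages.* Treat the sets $P$ one at a time. For each value of $\chi_{V_P}$, use Lemma 5(b) to couple the conditional law of the mask values constructed so far with the uniform law on $[A]^{C_P}$. This preserves the earlier joint law and gives the mask condition on $C_P$. It increases the support size by at most

$$2^nA^{MH(P)+o(1)}A^{|C_P|}\le A^{\rho+o(1)}.$$

The final support therefore has size at most $A^{\rho+o(1)}$. ∎

### 4.4 Amplification

For a word $u$ over $[n]$ of length at most $r$, let $[u]$ be the set of words in $[n]^r$ with prefix $u$. Define sets $I(u)\subseteq[n]^r$ by

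$$I(\text{empty word})=\emptyset,\qquad I(uk)=I(u)\cup\bigcup_{i\in I_k}[ui].$$

The lexicographic power $G^r$ has message set $[n]^r$ and sets $I(t)$. In other words, $k\in I(t)$ exactly when $k_j\in I_{t_j}$ at the first position $j$ where $k$ and $t$ differ. The instance $G^0$ is a single message.

**Lemma 10.** $G^r$ has mask rate at most $\rho^r$.

*Proof.* The case $r=0$ is trivial. Let $\mu$ be the law of an $A$-ary mask for $G^{r-1}$ with $A'\le A^{\rho^{r-1}+o(1)}$ atoms. Note that $A'\ge A$. Take an $A'$-ary mask $\theta$ for $G$ from Lemma 9. Using Lemma 5(a), convert each $\theta_i$ independently into a block $\chi_{[i]}$ with law $\mu$.

Block $i$ is independent of the blocks indexed by $I_i$, and is itself a mask for $G^{r-1}$. So $\chi$ is a mask for $G^r$. Its support has size at most $2^n(A')^{\rho+o(1)}$. ∎

**Lemma 11.** Every sequence of deterministic classical index codes for $G^r$, with vanishing error on uniform messages, has limiting cost at least $\beta^r$.

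*Proof.* Let $X$ be the transmission, and put $f(J)=H(X\mid W_{J^c})/L$ with entropy in base $d$. This function is monotone. We claim that for every word $u$ of length $r-j$,

$$f\big(I(u)\cup[u]\big)-f\big(I(u)\big)\ge\beta^j(1-o(1)).$$

For $j=0$, the left side is $1/L$ times the mutual information between $X$ and $W_u$, given the side information of receiver $u$. The claim is then Fano's inequality.

For $j>0$, apply Lemma 8 to the function

$$J\mapsto f\Big(I(u)\cup\bigcup_{i\in J}[ui]\Big).$$

Lemma 7 supplies (5). The induction hypothesis for the words $uk$ supplies $\tau=\beta^{j-1}(1-o(1))$. This proves the claim.

For the empty word, the claim says $H(X)/L\ge\beta^r(1-o(1))$. ∎

A randomized code reduces to a deterministic one by fixing its randomness. Lemmas 4, 10 and 11, together with (7), prove Theorem 3. ∎

## 5. Proof of Theorem 2

In a $\Sigma$-QEMAC, the receiver has no side information and always wants the same sum. We embed $G^r$ in such a problem and lose only a constant factor in the gap.

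### 5.1 The instance

**Streams.** There is a stream $W_k$ for each $k\in[n]^r$. There is also a stream $Z_u$, called a *pad*, for each word $u$ of length $1,\dots,r$. The number of streams is $K\le3n^r$.

Let $T(u)$ consist of the streams $W_k$ with prefix $u$ and the pads $Z_v$ such that $u$ is a proper prefix of $v$. For $|u|<r$ and $h\in[n]$, put

$$\mathcal B(uh)=\{Z_{uh}\}\cup\bigcup_{i\in I_h}T(ui)\ \subseteq\ T(u).$$

Let $F_{uh}$ be the sum of the streams in $\mathcal B(uh)$.

**Servers.** A *team* has $1+rn$ servers:

- a main server, which stores all the $W_k$;
- a helper $(j,h)$ for each $j\in[r]$ and $h\in[n]$, which stores $\mathcal B(uh)$ for all $u$ of length $j-1$.

There are $K$ identical teams. In addition, each stream has a *singleton server* that stores only that stream. So $S=K(2+rn)$.

**Erasures.** For $t\in[n]^r$, define

$$\mathcal A(t)=\bigcup_{j=1}^r\ \bigcup_{i\notin I_{t_j}\cup\{t_j\}}T(t_{<j}i),\qquad \mathcal Z(t)=\{Z_{t_{<j}h}:\ j\in[r],\ h\ne t_j\}.$$

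Splitting $T(t_{<j})$ successively for $j=1,\dots,r$ shows that the set of all streams is the disjoint union

$$\{W_t\}\ \sqcup\ \bigsqcup_{j=1}^r\mathcal B(t_{\le j})\ \sqcup\ \mathcal A(t)\ \sqcup\ \mathcal Z(t).\tag{8}$$

There is one erasure pattern for each team and each $t$. Its surviving servers are that team's main server, that team's helpers $(j,t_j)$ for $j\in[r]$, and the singleton servers of $\mathcal A(t)\cup\mathcal Z(t)$.

### 5.2 The quantum code

Each singleton server sends its stream. Each main server sends a quantum index code for $G^r$ on the messages $W_k$. Helper $(j,h)$ sends a quantum index code for $G^{j-1}$ on the messages $(F_{uh})_{|u|=j-1}$.

If a word $u$ of length $j$ indexes side information of receiver $t_{\le j}$ in $G^j$, then $T(u)\subseteq\mathcal A(t)$. So the surviving singleton servers supply all the side information needed to decode $W_t$ and every $F_{t_{\le j}}$. By (8), the receiver obtains the total sum without error.

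By Lemmas 4 and 10, and since $\rho\ge2$,

$$\Gamma_{\rm un}\le K+K\Big(\rho^r+n\sum_{j=1}^r\rho^{j-1}\Big)\le K(n+2)\rho^r.\tag{9}$$

### 5.3 The classical converse

Fix a classical code and a team. We turn the team's transmissions into an index code for $G^r$.

Given messages $W=(W_k)$, choose the pads in order of decreasing length so that every $F_u$ is zero. Call the resulting data $\xi(W)$. In $\xi(W)$, each stream of $T(u)$ depends only on the messages with prefix $u$. So a receiver of type $t$ can compute all the streams of $\mathcal A(t)$ from its side information.

Let $\xi_t(W)$ be $\xi(W)$ with the pads in $\mathcal Z(t)$ reset to zero. By (8), the sum of $\xi_t(W)$ is $W_t$ plus the sum of the streams in $\mathcal A(t)$.

No surviving team member stores a pad of $\mathcal Z(t)$. The main server stores no pads. Helper $(i,t_i)$ stores $Z_v$ only if $|v|=i$ and $v_i=t_i$, or if $|v|>i$ and $v_i\in I_{t_i}$. Neither condition holds for $v=t_{<j}h$ with $h\ne t_j$. So the surviving team members have the same inputs under $\xi(W)$ and $\xi_t(W)$.

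Now let $U$ be shared uniform data.

- The index encoder sends the transmissions of the whole team on the data $U+\xi(W)$.
- Receiver $t$ simulates the surviving singleton servers on $U+\xi_t(W)$. It runs the sum decoder and subtracts the terms it knows, obtaining $W_t$.

Since $U+\xi_t(W)$ is uniform, the error tends to zero for each $t$. There are finitely many $t$, so we can fix $U$ and all other randomness while keeping the total error $o(1)$.

By Lemma 11, the team's cost is at least $\beta^r$. Summing over the teams gives $\Gamma_{\rm cl}\ge K\beta^r$. With (7) and (9),

$$\frac{\Gamma_{\rm cl}}{\Gamma_{\rm un}}\ge\frac{n^{3\eta r}}{n+2}\ge S^{\eta}$$

for all large $r$, because $S\le3n^r(2+rn)$. The statement about Pauli codes follows from (1). ∎

## 6. Scope

The separations are asymptotic and require large instances. We have not optimized $\eta$.

Theorem 1 separates entangled from unentangled *quantum* codes, and it uses checksums. Theorem 2 uses exactly the model of [1], and separates quantum codes from classical and Pauli codes. We leave open whether $\Gamma_{\rm un}/\Gamma_{\rm ent}$ is unbounded under purely replicated storage.

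We do not give a formula for the capacity of the asymmetric $\Sigma$-QEMAC. Theorem 2 shows that any such formula must account for codes outside the $N$-sum box framework.

## References

1. Y. Yao and S. A. Jafar, Capacity of summation over a symmetric quantum erasure MAC with partially replicated inputs, arXiv:2311.08386.
2. Y. Yao and S. A. Jafar, The capacity of classical summation over a quantum MAC with arbitrarily distributed inputs and entanglements, *IEEE Trans. Inf. Theory* 70 (2024); arXiv:2305.03122.
3. M. Allaix, Y. Lu, Y. Yao, T. Pllaha, C. Hollanti and S. A. Jafar, N-sum box: an abstraction for linear computation over many-to-one quantum networks, *IEEE Trans. Inf. Theory* 71 (2025).
4. Y. Yao and S. A. Jafar, On the capacity of vector linear computation over a noiseless quantum multiple access channel with entangled transmitters, arXiv:2407.01498.
5. *Precoding-based protocols for entanglement assisted linear computation over a quantum many-to-one network*, arXiv:2607.13756.
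6. I. George and B. Doolittle, Communication advantages from quantum dense network coding, arXiv:2607.08133.
7. *Quantum entanglement halves the oblivious update bandwidth*, arXiv:2605.19248.
8. D. Gavinsky, J. Kempe, O. Regev and R. de Wolf, Bounded-error quantum state identification and exponential separations in communication complexity, arXiv:quant-ph/0511013.
9. *Exponential advantage of multipartite entanglement over quantum communication with applications to bounded-storage cryptography*, arXiv:2607.27957.
10. J. Briët, H. Buhrman, M. Laurent, T. Piovesan and G. Scarpa, Entanglement-assisted zero-error source-channel coding, *IEEE Trans. Inf. Theory* 61 (2015).
11. *Unlocking exponential and unbounded robust gains in Shannon capacity of classical multiple access channels with causal CSIT via quantum entanglement assistance*, arXiv:2606.05412.
12. H. Buhrman, W. van Dam, P. Høyer and A. Tapp, Multiparty quantum communication complexity, arXiv:quant-ph/9710054. See also H. Buhrman, R. Cleve and A. Wigderson, Quantum vs. classical communication and computation, STOC 1998.
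13. P. Frankl and R. M. Wilson, Intersection theorems with geometric consequences, *Combinatorica* 1 (1981). N. Alon, The Shannon capacity of a union, *Combinatorica* 18 (1998). E. Lubetzky and U. Stav, Nonlinear index coding outperforming the linear optimum, *IEEE Trans. Inf. Theory* 55 (2009).
14. A. Nayak, Optimal lower bounds for quantum automata and random access codes, FOCS 1999. L. Babai, A. Gál, P. Kimmel and S. Lokam, Communication complexity of simultaneous messages, *SIAM J. Comput.* 33 (2003). See also *On the limits of quantum multiparty simultaneous communication*, arXiv:2609.10289.
15. T. Kaced, Information inequalities are not closed under polymatroid duality, *IEEE Trans. Inf. Theory* 64 (2018). See also L. Csirmaz, Secret sharing and duality, arXiv:1909.13663.
16. K. Makarychev, Yu. Makarychev, A. Romashchenko and N. Vereshchagin, A new class of non-Shannon-type inequalities for entropies, *Commun. Inf. Syst.* 2 (2002).
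17. A. Blasiak, R. Kleinberg and E. Lubetzky, Lexicographic products and the power of non-linear network coding, FOCS 2011; arXiv:1108.2489.
18. *Which classical entropy inequalities hold for quantum states? A five-party counterexample and the pure Gaussian cone*, arXiv:2612.03820. *Quantum entropies violate classical entropy inequalities without entanglement*, arXiv:2612.06097.
19. A. J. Walker, An efficient method for generating discrete random variables with general distributions, *ACM Trans. Math. Software* 3 (1977).
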